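# Elliptic cycles of all periods $2^n$ in the weak noise logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the weak noise limit the noisy logistic map is described by an area-preserving map of the plane. Fogedby and Jensen observed numerically that an elliptic cycle leaves the deterministic axis at each of the first three period doublings, and inferred that this continues through the cascade. We prove this for all $n$ and show that the cycles persist: the cycle of period $2^n$ remains elliptic from its birth up to and including the Feigenbaum point. At that point elliptic cycles of all periods $2^n$ coexist and accumulate on the Feigenbaum attractor. Each cycle is surrounded by KAM curves for all but finitely many parameter values in this range. We also solve the two-cycle exactly and find that it period doubles at $r\approx3.6884$.

## I. Introduction

Weak noise can carry a dissipative system along paths that its deterministic dynamics forbids. The probability of such a path is governed by an action, whose extremals obey Hamiltonian equations in a phase space of doubled dimension [1]. For 1D maps this idea has been used to obtain escape rates, invariant densities and quasipotentials [2–4]. A related line of work concerns the scaling of noise at the end of a period-doubling cascade [5,6].

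Consider the map $x_{j+1}=f(x_j)+\xi_j$ with independent Gaussian $\xi_j$ of variance $\Delta$. A path has weight $\exp(-S/\Delta)$, where $S=\frac12\sum p_j^2$ and $p_j=x_{j+1}-f(x_j)$. The extremals satisfy

$$x_{j+1}=f(x_j)+p_j,\qquad p_{j-1}=f'(x_j)p_j. \tag{1.1}$$

With $\pi_j=p_{j-1}$ this is the area-preserving map

$$x_{j+1}=f(x_j)+\frac{\pi_j}{f'(x_j)},\qquad \pi_{j+1}=\frac{\pi_j}{f'(x_j)}, \tag{1.2}$$

which reduces to $f$ on the axis $\pi=0$.

Fogedby and Jensen [7] studied Eq. (1.2) for $f(x)=rx(1-x)$. Let $r_1=3,\ r_2=1+\sqrt6,\dots$ be the period-doubling values and $r_\infty\approx3.5699$ their limit. They showed that the fixed point off the axis is elliptic for $1<r<1+\sqrt8$. They found numerically elliptic cycles of periods 2, 4 and 8 just above $r_1,r_2,r_3$, and concluded that the pattern continues. Demaeyer and Gaspard [8] later described the islands near transcritical and pitchfork bifurcations by a flow, and used it to compute escape rates. We know of no earlier treatment that covers all $n$ or follows these cycles through the rest of the cascade.

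In the present paper we prove the following.

**Theorem.** *For every $n\ge1$ the map (1.2) with $f(x)=rx(1-x)$ has an off-axis cycle $\Gamma_n(r)$ of period $2^n$, defined and analytic in $r$ for $r_n<r\le r_\infty$, with these properties.*

1. *As $r\downarrow r_n$ it merges with the bifurcating cycle of $f$. It is the only off-axis cycle of period $2^n$ born there.*
2. *It is elliptic for every $r\in(r_n,r_\infty]$.*
3. *For all but finitely many $r$ in this interval it is surrounded by KAM curves, and hence is Lyapunov stable.*
4. *At $r=r_\infty$ the sets $\Gamma_n$ converge, in the Hausdorff metric, to the Feigenbaum attractor on the axis.*

Infinitely many coexisting elliptic cycles are known to arise from homoclinic tangencies [9,10]. Here they occur at the classical Feigenbaum parameter of an explicit map. The situation also differs from conservative period doubling, where the limiting map has hyperbolic cycles of all periods $2^n$ and no islands of low period [11].

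In Sec. II we reduce the stability problem to a Hill equation and analyze the birth of a cycle. In Sec. III we derive bounds that hold at every level of the cascade and prove the theorem. The proof needs no computer assistance, and all decimal bounds are rounded in the safe direction.

## II. Noisy cycles

### A. Generalities

We call a cycle of Eq. (1.2) *noisy* if it lies off the axis. For a noisy cycle of period $N$, Eq. (1.1) shows that no $p_j$ vanishes and that

$$\prod_{j=0}^{N-1}f'(x_j)=1. \tag{2.1}$$

The cycle is elliptic when the trace $t$ of its stability matrix satisfies $|t|<2$.

Linearizing Eq. (1.1) and setting $\eta_j=p_{j-1}\delta x_j$, $\chi_j=\delta p_j/p_j$, we obtain

$$\eta_{j+1}-\eta_j=p_j^2\chi_j,\qquad \chi_j-\chi_{j-1}=-q_j\eta_j,\qquad q_j=\frac{f''(x_j)}{f'(x_j)\,p_{j-1}}. \tag{2.2}$$

This is a Hill equation. A piecewise linear function $\eta(\tau)$ has slope $\chi_j$ for a time $p_j^2$, and its slope jumps by $-q_j\eta$ at the $j$th node. The period is $T=\sum p_j^2$, twice the action of the cycle. The link between stability and Hill's equation is familiar for twist maps [12].

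Let $h$ be the composition of the maps $f+p_j$, $j=0,\dots,N-1$, with the $p_j$ held fixed. Then $h(x_0)=x_0$ and $h'(x_0)=1$, and the chain rule gives

$$h''(x_0)=p_{-1}\sum_j q_j. \tag{2.3}$$

For the logistic map all such compositions have negative Schwarzian derivative. Hence $|h'|^{-1/2}$ is strictly convex on intervals free of critical points.

### B. Stability criterion

Write $q^\pm=\max(\pm q,0)$. A noisy cycle is elliptic if

$$\sum_jq_j>0\qquad\text{and}\qquad T\sum_jq_j^+<4. \tag{2.4}$$

This is Lyapunov's criterion in the form that allows coefficients of both signs [13,14]. We recall the proof.

If $|t|\ge2$, there is a nonzero real solution with $\eta(\tau+T)=\rho\,\eta(\tau)$. If it has no zero, $\dot\eta/\eta$ is periodic, does not increase between nodes, and jumps by $-q_j$. This forces $\sum q_j\le0$.

If it has a zero, it has another one a period later. Integrating by parts between the two,

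$$\int\dot\eta^2\,d\tau=\sum q_j\eta_j^2\le\max\eta^2\sum q_j^+\le\frac T4\sum q_j^+\int\dot\eta^2\,d\tau .$$

This forces $T\sum q_j^+\ge4$.

### C. Continuum limit near a period doubling

The passage to a flow in this subsection follows the idea of Ref. [8]. Let $x^*$ belong to an $M$-cycle of the logistic map, at a parameter close to one where its multiplier is $-1$. Suppose the multiplier is below $-1$. Put $N=2M$, $z=x-x^*$ and $\epsilon=(f^N)'(x^*)-1>0$. Then

$$f^N(x)-x=\epsilon z+O(\epsilon)z^2-\beta z^3+O(z^4).$$

The quadratic coefficient is $O(\epsilon)$ because $f^N$ is a second iterate. At the bifurcation $\beta>0$, because the Schwarzian derivative is negative.

Near $(x^*,0)$ the $N$th iterate of Eq. (1.2) has the analytic form

$$x'=f^N(x)+\pi\,U(x,\pi),\qquad \pi'=\pi/G(x,\pi),\qquad G(x,0)=(f^N)'(x).$$

At the bifurcation $U(x^*,0)$ equals $U_0=\sum_{j=0}^{N-1}\prod_{j<i<N}f'(x_i)^2>0$.

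Solve $x'=x$ for $\pi=\pi(z)$ and insert the result in $G-1$. This gives a function of $z$ with value $\epsilon$ and slope $O(\epsilon)$ at $z=0$, and with second derivative close to $-6\beta$. There are therefore exactly two nearby off-axis fixed points:

$$z=\pm\sqrt{\epsilon/3\beta}\,[1+o(1)],\qquad \pi=-\frac{2\epsilon z}{3U_0}[1+o(1)]. \tag{2.5}$$

The $M$th iterate exchanges them, so they belong to a single noisy $N$-cycle.

Set $z=\epsilon^{1/2}Z$, $\pi=\epsilon^{3/2}Y$ and $u(Z)=Z-\beta Z^3$. Up to $o(\epsilon)$ in $C^3$ on bounded sets, the iterate is the time-$\epsilon$ map of the flow

$$\dot Z=u+U_0Y,\qquad \dot Y=-u'Y,$$

for which $\ddot Z=uu'$. Writing $Z=Z_0+\zeta$ with $3\beta Z_0^2=1$, we find

$$\ddot\zeta+\tfrac43\zeta=-2\beta Z_0\zeta^2+6\beta\zeta^3+O(\zeta^4).$$

Thus $t=2-\frac43\epsilon^2[1+o(1)]$.

An oscillator $\ddot\zeta+\Omega^2\zeta=-a_2\zeta^2-a_3\zeta^3$ has frequency shift $3a_3/8\Omega-5a_2^2/12\Omega^3$ per squared amplitude [15]. Here both terms are negative, so the flow has nonzero twist.

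The same holds for the map. Let $e^{\pm i\vartheta}$ be its eigenvalues. Its first Birkhoff coefficient $\tau_1$ consists of a term linear in the cubic Taylor coefficients, and of products of two quadratic coefficients divided by $1-e^{\pm i\vartheta}$ or $1-e^{\pm3i\vartheta}$. The angle $\vartheta$ and all these coefficients are $O(\epsilon)$, and they agree with those of the time-$\epsilon$ map up to $o(\epsilon)$. Hence $\tau_1/\epsilon$ tends to the twist of the flow, and $\tau_1\ne0$ for small $\epsilon$.

## III. The logistic map

The substitution $x\to r(x-\frac12)$, $\pi\to r\pi$ gives

$$f(x)=c-x^2,\qquad c=r(r-2)/4,\qquad q_j=\frac1{x_jp_{j-1}}.$$

Let $c_n$ and $c_\infty$ correspond to $r_n$ and $r_\infty$.

### A. The two-cycle

The case $n=1$ can be solved exactly. Equation (2.1) reads $4x_0x_1=1$. With $m=x_0+x_1$, Eq. (1.1) gives $p_0-p_1=(x_0-x_1)(m-1)$ and $p_1=-2x_0p_0$. Therefore

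$$p_0=\tfrac12(1-2x_1)(m-1),\qquad p_1=\tfrac12(1-2x_0)(m-1).$$

Their sum must equal $m+m^2-\frac12-2c$, which gives

$$(r-1)^2=4m^2-2m+2 .$$

The branch $m>1$ starts at $r=3$. On it,

$$T=m(m-1)^3,\qquad q_0+q_1=\frac{4(2m+1)}{m-1},\qquad p_0^2p_1^2q_0q_1=-2(m-1)^3.$$

Equation (2.2) then yields

$$t=2-T(q_0+q_1)+p_0^2p_1^2q_0q_1=2-2(m-1)^2(4m-1)(m+1). \tag{3.1}$$

The trace decreases strictly. It passes the third-order resonance $t=-1$ at $r\approx3.6096$. This is consistent with the very small island seen in Ref. [7] at $r=3.6084$, since an island generically shrinks to a point at that resonance.

The trace crosses $-2$ with nonzero slope at $r\approx3.6884$. A four-cycle branches off there, by bifurcation from a simple eigenvalue [16]. The two-cycle therefore does period double, although no such doubling was detected in Ref. [7].

### B. The renormalized maps

We use the following standard facts about the cascade [17,18]. Let $\hat c_k$ be the superstable parameter of period $2^k$, so that $0=\hat c_0<c_1<\hat c_1<c_2<\cdots$. For $\hat c_k<c\le c_\infty$ the number $\sigma_k=f^{2^k}(0)$ is nonzero, and

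$$F_k(z)=f^{2^k}(\sigma_kz)/\sigma_k=\Phi_k(z^2)$$

maps $[-1,1]$ into itself, with $\Phi_k$ analytic and $\Phi_k'<0$ on $[0,1]$. The number $\lambda_k=-F_k(1)$ is positive exactly when $c>\hat c_{k+1}$, and then

$$F_{k+1}(z)=-\lambda_k^{-1}F_k(F_k(\lambda_kz)).$$

The fixed point of $F_k$ in $(0,1)$ has multiplier $-1$ at $c_{k+1}$, and below $-1$ for $c_{k+1}<c\le c_\infty$.

Bounds on the $F_k$ that are uniform in $k$ are classical [18]. We need explicit constants, and we now derive them.

#### 1. Nonlinearity and scaling ratio

Drop the index $k$ and write $\Phi=1-K\psi$ with $K=1+\lambda$, so that $\psi(0)=0$ and $\psi(1)=1$. Put

$$\nu=-\psi''/\psi',\qquad B=\tfrac4{11},\qquad \Lambda=\tfrac5{12},\qquad \psi_B(u)=\frac{1-e^{-Bu}}{1-e^{-B}}.$$

We call $F$ *regular* if $\nu$ is nondecreasing and $0\le\nu\le B$.

For a regular map, $\psi$ is concave and $\psi'/\psi_B'$ is nondecreasing, so $u\le\psi(u)\le\psi_B(u)$. Since $2z^2\nu(z^2)<1$, the map $F$ is concave, and $|F'|\le|F'(1)|\le2K$ on $[0,1]$.

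The function $\ln\psi'$ is concave as well, which has two consequences. First,

$$1\le\psi'(u)\int_0^1e^{-\nu(u)(v-u)}dv .$$

The integral is convex in $\nu(u)\in[0,B]$, so $\psi'(u)\ge\min\{1,\psi_B'(u)\}>0.829$. Thus

$$|F'(z)|\ge2K\omega(z),\qquad \omega(z)=z\min\{1,\psi_B'(z^2)\}, \tag{3.2}$$

and $\omega$ is increasing on $[0,1]$.

Second, $\int_0^1\ln\psi'\le0$ by Jensen's inequality. Bounding $\ln\psi'$ from below by its chord on $[0,u]$ and by a line of slope $-B$ on $[u,1]$ gives

$$\tfrac u2\ln\psi'(0)+\big(1-\tfrac u2\big)\ln\psi'(u)\le\tfrac B2(1-u)^2.$$

As $\psi'(0)\ge\psi'(u)$, it follows that

$$\psi'(0)\psi'(1)\le1,\qquad \psi'(0)\psi'(u)^2\le e^{3B(1-u)^2/2}\quad(u\ge\tfrac23). \tag{3.3}$$

**Lemma 1.** *For $0<c\le c_\infty$, every $F_k$ that is defined is regular and has $\lambda_k\le\Lambda$. If $\lambda_k>0$, then $w_k=F_k(\lambda_k)>11/15$.*

*Proof.* Suppose first that $F=F_k$ is regular, $0<\lambda=\lambda_k\le\Lambda$ and $\lambda_{k+1}\le\Lambda$. The number $w=w_k$ is positive because $\Phi_{k+1}'$ does not vanish. From $F(w)=\lambda\lambda_{k+1}$ we get

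$$\psi(w^2)\ge\frac{1-\lambda\Lambda}{1+\lambda}\ge\frac7{12}. \tag{3.4}$$

Since $\psi_B(121/225)<0.5827<7/12$, this implies $w>11/15$.

With $u'=\lambda^2u$ and $W=\Phi(u')\in[w,1]$, the chain rule gives

$$\nu_{k+1}(u)=\lambda^2\Big[\nu(u')+\frac{|\Phi'(u')|}{W}\big(1-2W^2\nu(W^2)\big)\Big].$$

The factor $|\Phi'(u')|/W$ increases, since its logarithmic derivative in $u'$ exceeds $0.829-B$. The last factor is positive and nondecreasing. Hence $\nu_{k+1}$ is nonnegative and nondecreasing.

At $u=1$ we have $\nu(\lambda^2)\le\nu(w^2)$ and $2w|\Phi'(\lambda^2)|>1$. Using also the convexity of $\Phi$,

$$\nu_{k+1}(1)\le\frac{\lambda^2|\Phi'(\lambda^2)|}{w}\le\frac{1-w}w<B.$$

So $F_{k+1}$ is regular. Since $\nu_0=0$, it only remains to prove that all $\lambda_k\le\Lambda$.

Below any $c<c_\infty$ only finitely many $F_k$ are defined. If the bound failed, there would be a first parameter at which some $\lambda_k$ equals $\Lambda$. At that parameter all $\lambda_j\le\Lambda$, so the preceding argument applies. Concavity of $\psi$ and $w>11/15$ then give

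$$\psi(w^2)\le\frac{w^2\psi(\Lambda^2)}{\Lambda^2}=\frac{w^2(1-w)}{\Lambda^2(1+\Lambda)}\le\frac{121}{225}\cdot\frac4{15}\cdot\frac{1728}{425}<0.5831<\frac7{12}.$$

This contradicts Eq. (3.4). The bound at $c_\infty$ follows by continuity. ∎

#### 2. Sums along deterministic orbits

Let $M=2^k$. We label a deterministic orbit of length $M$ by its rescaled endpoint $v\in[-\lambda_k,1]$. With $z=F_k^{-1}(v)\in[0,1]$, define

$$X_j(v)=f^j(\sigma_kz)\quad(1\le j\le M),\qquad g_j(v)=X_j'(v)/X_j(v)\quad(1\le j<M).$$

Since $\Phi_k'\neq0$, each $X_j$ is an analytic diffeomorphism onto an interval, and $X_j\neq0$ for $j<M$. Also $X_M(v)=\sigma_kv$.

**Lemma 2.** *Let $A=0.327$ and $A'=0.137$. For all $k$ and $v$, every sum of consecutive terms $g_j(v)$ lies in $[-A',A]$. Moreover,*

$$\sum_j\sup_vg_j^+\le0.45,\qquad \sum_j\sup_vg_j^-\le0.235.$$

*Proof.* Call $v$ *inner* if $z\le\Lambda$. We prove three further statements along with the lemma:

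- Initial sums $g_1+\dots+g_j$ are nonnegative.
- For inner $v$, consecutive sums are at most $0.232$.
- With the suprema restricted to inner $v$, the two displayed sums are at most $0.352$ and $0.23$.

For $k=0$ there are no terms. An orbit of level $k+1$ with label $v$ consists of two orbits of level $k$. Their labels are $W=F_k(\lambda z)$, which is inner, and $-\lambda v$, where $\lambda=\lambda_k$. Put $\kappa=dW/dv=\lambda/|F_k'(W)|$. The new list of terms is

$$\kappa g_1(W),\dots,\kappa g_{M-1}(W),\quad \kappa/W,\quad -\lambda g_1(-\lambda v),\dots,-\lambda g_{M-1}(-\lambda v).$$

By Eq. (3.2), $\kappa\le5/(34\,\omega(W))$. We always have $W>11/15$. If $v$ is inner, then $W\ge1-K\psi_B'(0)\Lambda^4>0.949$. Consequently

$$\kappa\le0.2045,\quad \kappa/W\le0.2788\qquad\text{in general},$$
$$\kappa\le0.1803,\quad \kappa/W\le0.19\qquad\text{for inner }v.$$

Also $\kappa/W\ge\lambda/2K\ge6\lambda/17>\lambda A$, so initial sums stay nonnegative.

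A consecutive sum containing the middle term ends with $-\lambda$ times an initial sum. It is therefore at most $0.232\kappa+\kappa/W$, which is below $0.327$ in general and below $0.232$ for inner $v$. It is at least $\kappa(1/W-A')-\lambda A\ge-\Lambda A\ge-A'$. Sums that avoid the middle term lie in $[-\kappa A',0.232\kappa]$ or in $[-\lambda A,\lambda A']$.

The four bounds on sums of suprema are reproduced because

$$0.2045(0.352)+0.2788+0.235\Lambda<0.45,\qquad 0.2045(0.23)+0.45\Lambda<0.235,$$
$$0.1803(0.352)+0.19+0.235\Lambda<0.352,\qquad 0.1803(0.23)+0.45\Lambda<0.23.$$

This completes the induction. ∎

### C. The cycles of period $2^n$

Fix $n\ge1$ and $c_n<c\le c_\infty$, and put $N=2M=2^n$. From now on $F,\Phi,\lambda,K,\sigma,X_j,g_j$ refer to level $n-1$, and $b$ is the fixed point of $F$ in $(0,1)$.

We call a noisy $N$-cycle *subordinate* if its points can be numbered so that

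$$x_j=X_j(v_j),\qquad x_{M+j}=X_j(\tilde v_j)\qquad(1\le j\le M)$$

with all labels in $[-\lambda,1]$, and

$$x_0=\sigma x,\qquad x_M=\sigma y,\qquad 0<x<y,\qquad p\equiv p_{-1}/\sigma>0.$$

We show that every subordinate cycle satisfies Eq. (2.4). Existence is proved in Sec. III D.

#### 1. Comparison with deterministic orbits

Put $v_0=F(x)$ and $\tilde v_0=F(y)$. Then

$$p_{j-1}=X_j(v_j)-X_j(v_{j-1}),\qquad p_{M+j-1}=X_j(\tilde v_j)-X_j(\tilde v_{j-1}).$$

Define

$$E_j=\prod_{i=j}^{M-1}|f'(x_i)|,\qquad \tilde E_j=\prod_{i=j}^{M-1}|f'(x_{M+i})|,\qquad \hat E_j(v)=\prod_{i=j}^{M-1}|f'(X_i(v))|=\Big|\frac{\sigma}{X_j'(v)}\Big|,$$

and $\gamma=|f'(x_M)|\tilde E_1$. Since $F'(y)<0$, Eq. (1.1) and the chain rule give, for any $v$,

$$\frac{p_{M+j-1}}{X_j'(v)}=p\tilde E_j\hat E_j(v),\qquad \frac{p_{j-1}}{X_j'(v)}=-\gamma pE_j\hat E_j(v). \tag{3.5}$$

The noise therefore moves the labels monotonically:

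$$F(y)=\tilde v_0<\dots<\tilde v_M=x<y=v_M<\dots<v_0=F(x). \tag{3.6}$$

In particular $x<b<y$. Set

$$d_1=F(x)-y,\qquad d_2=x-F(y),\qquad s=|F'(y)|,\qquad D=d_2+sd_1.$$

By concavity, $s\ge|F'(b)|>1$.

We have $\ln[\tilde E_j/\hat E_j(v)]=\sum_{i=j}^{M-1}\int_v^{\tilde v_i}g_i$. Exchange the sum and the integral. By Eq. (3.6), the indices that contribute at a given point of integration are consecutive. Lemma 2, applied to each half of the cycle, gives

$$-A'(x-v)\le\ln\frac{\tilde E_j}{\hat E_j(v)}\le A(x-v)\qquad(\tilde v_{j-1}\le v\le\tilde v_j),$$
$$-A(v-y)\le\ln\frac{E_j}{\hat E_j(v)}\le A'(v-y)\qquad(v_j\le v\le v_{j-1}). \tag{3.7}$$

Taking $j=1$ and using Eq. (2.1), we obtain

$$se^{-A'd_2}\le\gamma\le se^{Ad_2},\qquad s|F'(x)|e^{L}\ge1,\qquad L\equiv Ad_2+A'd_1. \tag{3.8}$$

Next we compare the two halves with each other. Write $\ln(E_j/\tilde E_j)=\sum_{i=j}^{M-1}\int_{\tilde v_i}^{v_i}g_i$. The contributing indices are again consecutive, so

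$$E_j/\tilde E_j\ge e^{-A'[F(x)-F(y)]}.$$

The same bound holds for $\hat E_j(v)/\hat E_j(\tilde v)$ whenever $F(y)\le\tilde v\le v\le F(x)$. By the mean value theorem and Eq. (3.5), each step $v_{j-1}-v_j$ is at least $\gamma e^{-2A'[F(x)-F(y)]}$ times $\tilde v_j-\tilde v_{j-1}$. Summing over $j$, and using Eq. (3.8) and $F(x)\le1$,

$$d_1\ge s\,d_2\,e^{-A'(2-2x+3d_2)}. \tag{3.9}$$

#### 2. The sign of $\sum q_j$

Keep the $p_j$ fixed and iterate the maps $f+p_j$ backward from $\sigma b$. This orbit exists and stays strictly between the noisy cycle and the deterministic orbit of $\sigma b$. To see this, suppose that in the second half its label $u_j$ satisfies $\tilde v_j<u_j\le b$. Then

$$X_j(u_j)-p_{M+j-1}=X_j(u_{j-1})\quad\text{with}\quad\tilde v_{j-1}<u_{j-1}<u_j.$$

In the first half the same holds with the inequalities reversed.

After $N$ steps we reach a point $\sigma z$ with $x<z<b$. Thus $H(\cdot)=h(\sigma\,\cdot)/\sigma$ has no critical point on $[x,z]$, and

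$$H(x)=x,\qquad H'(x)=1,\qquad H(z)=b>z.$$

If $H''(x)\le0$, convexity of $(H')^{-1/2}$ would give $H'\le1$ on $[x,z]$, which is impossible. Hence $H''(x)>0$, and Eq. (2.3) gives $\sum q_j>0$.

#### 3. The sum $T\sum q_j^+$

Put $\theta=T/(\sigma^2p)$. By Eq. (3.5),

$$\theta=\sum_{j=1}^M\Big[\int_{\tilde v_{j-1}}^{\tilde v_j}\frac{\tilde E_j}{\hat E_j}\,dv+\gamma\int_{v_j}^{v_{j-1}}\frac{E_j}{\hat E_j}\,dv\Big]\le\int_0^{d_2}e^{Au}du+\gamma\int_0^{d_1}e^{A'u}du .$$

Since $(e^z-1)/z\le e^{0.51z}$ for $0<z\le0.24$, this gives

$$\theta\le De^{L'},\qquad L'\equiv Ad_2+0.07d_1.$$

The coefficients of the Hill equation are $Tq_0=\theta/x$, $Tq_M=-\theta/(\gamma y)<0$ and, for $1\le j<M$,

$$Tq_{M+j}=\theta\,g_j(\tilde v_j)\frac{\hat E_j(\tilde v_j)}{\tilde E_j},\qquad Tq_j=-\frac\theta\gamma\,g_j(v_j)\frac{\hat E_j(v_j)}{E_j}.$$

Lemma 2 and Eqs. (3.7) and (3.8) now yield

$$T\sum q_j^+\le\frac{De^{L'}}x+P,\qquad P\equiv De^{L'}\Big[0.45\,e^{A'd_2}+\frac{0.235}s\,e^{Ad_1+A'd_2}\Big]. \tag{3.10}$$

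The right side involves only the single map $F$ and the two numbers $x,y$. The period no longer appears.

To estimate it, put

$$a=|\Phi'(0)|,\qquad \mu=s(1-y)-F(y),\qquad Q=2as\mu .$$

Concavity gives $\mu\le\lambda$, and by definition

$$D=\mu+x-s[1-F(x)]. \tag{3.11}$$

Since $1-F(x)\ge Kx^2$, we have $D\le\lambda+1/(4sK)$. This bound increases with $\lambda$, because $1<s\le2K$. Hence

$$D\le\frac5{12}+\frac3{17s}<0.594. \tag{3.12}$$

Equation (3.8) and the convexity of $\Phi$ give

$$\frac1x\le2as\,e^L,\qquad s[1-F(x)]\ge\tfrac12xe^{-L}. \tag{3.13}$$

By Eq. (3.3), $as\le2K^2$. Together with $L\le AD<0.195$, this shows that $x>0.1$. Equation (3.9) therefore implies

$$sd_1\ge Rs^2d_2,\qquad R\equiv e^{-A'(1.8+3d_2)}. \tag{3.14}$$

Suppose that $D/x>1$. Then Eqs. (3.11) and (3.13) show that $\mu>0$ and

$$e^{-L}\Big(\frac Dx-1+\frac{e^{-L}}2\Big)\le Q\le4\lambda(1+\lambda)^2. \tag{3.15}$$

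In this case $\lambda>0$, so $F_n$ is defined. We use $\lambda_n\le\Lambda$ to obtain a second bound on $Q$:

$$Q\le3.39\,y\qquad\text{if }y\le0.83. \tag{3.16}$$

To prove it, let $\varphi=|\Phi'(y^2)|=s/2y$ and $\delta=\frac B2(1-y^2)^2\le0.61(1-y)^2$. We have $|\Phi'(u)|\ge\varphi$ for $u\le y^2$, and $|\Phi'(u)|\ge\varphi[1-B(u-y^2)]$ for $u\ge y^2$. Therefore

$$\Phi(u)+\lambda\ge\varphi(1-u-\delta)\qquad(0\le u\le1).$$

Put $\varepsilon=\varphi(1-y)^2/\lambda$. The choice $u=y^2$ gives $\mu/\lambda\le1-0.39\varepsilon$. The choice $u=w^2$, with $w=F(\lambda)$, gives $\varphi(1-w^2)\le\lambda(1+\Lambda)+\varphi\delta$. Moreover,

$$1-w^2\ge\tfrac{26}{15}\,a\lambda^2\big(1-\tfrac12B\lambda^2\big)\ge1.678\,a\lambda^2.$$

Combining these inequalities,

$$Q=4ya\varphi\mu\le\frac{4y}{1.678}\Big(\frac{17}{12}+0.61\varepsilon\Big)(1-0.39\varepsilon).$$

The product of the two brackets never exceeds $1.421$, which proves Eq. (3.16).

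#### 4. Verification of the criterion

Assume, for a contradiction, that $T\sum q_j^+\ge4$. Suppose we know that $s\ge s_0$, where $1\le s_0\le2.38$, and that we have an upper bound on $d_2$. The latter gives a lower bound on $R$, and Eq. (3.12) bounds $D$. Equations (3.14) and (3.10) then give, in turn,

$$d_2\le\frac D{1+Rs_0^2},\qquad L\le Ad_2+A'\frac{D-d_2}{s_0},\qquad L'\le Ad_2+0.07\frac{D-d_2}{s_0},$$

$$P\le De^{L'}\Big[0.45\,e^{A'd_2}+\frac{0.235}{s_0}e^{AD/s_0}\Big],\qquad \frac Dx\ge(4-P)e^{-L'}.$$

These expressions are monotone, so the bounds already found may be substituted on the right. Equation (3.15) then bounds $Q$ and $\lambda$ from below, and Eq. (3.16) bounds $y$ from below. Finally, Eq. (3.2) gives a new lower bound $s\ge2(1+\lambda)\omega(y)$.

We start from $s>1$ and $d_2\le D<0.594$, and apply this step four times. Each row uses the $d_2$, $\lambda$ and $y$ of the preceding row for its first two entries.

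| $s\ge$ | $R\ge$ | $D\le$ | $d_2\le$ | $L\le$ | $L'\le$ | $P\le$ | $D/x\ge$ | $Q\ge$ | $\lambda\ge$ | $y\ge$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 0.612 | 0.594 | 0.369 | 0.152 | 0.137 | 0.517 | 3.03 | 2.11 | 0.308 | 0.622 |
| 1.62 | 0.671 | 0.526 | 0.191 | 0.091 | 0.077 | 0.355 | 3.37 | 2.58 | 0.352 | 0.761 |
| 1.98 | 0.722 | 0.506 | 0.133 | 0.070 | 0.057 | 0.315 | 3.48 | 2.747 | 0.367 | 0.810 |
| 2.08 | 0.739 | 0.502 | 0.120 | 0.065 | 0.053 | 0.307 | 3.502 | 2.783 | 0.370 | 0.820 |

By the last row and Eq. (3.14), $sd_1\ge0.7617D$. Adding the second inequality of Eq. (3.13),

$$s(1-y)=sd_1+s[1-F(x)]\ge(0.7617\times3.502+0.4685)\,x>3.135\,x.$$

Since $y^2>2/3$, Eq. (3.3) gives $as^2\le4K^3y^2e^{0.059}$. Using the first inequality of Eq. (3.13) and $8K^3<22.746$,

$$y^2(1-y)>3.135\,\frac{y^2e^{-L}}{2as^2}\ge\frac{3.135\,e^{-0.124}}{22.746}>0.1217 .$$

But $y\ge0.82$ implies $y^2(1-y)<0.1211$. This contradiction proves that $T\sum q_j^+<4$. Both conditions in Eq. (2.4) hold, so **every subordinate cycle is elliptic.**

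### D. Continuation to the accumulation point

Since $t\ne2$, a subordinate cycle continues uniquely and analytically in $c$. It remains subordinate for nearby $c$, because Eq. (3.6) places its labels with $j\ge1$ in the interior of $[-\lambda,1]$.

Subordinate cycles form a bounded set. Consider a limit of them, with $c$ tending to a point of $[c_n,c_\infty]$. The limit satisfies Eqs. (1.1) and (2.1). Hence $x>0$ and

$$F(y)\le x\le b\le y\le F(x).$$

Suppose the limiting parameter exceeds $c_n$. If the momenta vanished, we would have $F^2(x)=x$ and $(F^2)'(x)=1<(F^2)'(b)$. Convexity of $[(F^2)']^{-1/2}$ would then give $(F^2)'>1$ on the nonempty interval $(x,b)$. This is impossible, since both endpoints are fixed. So the momenta are nonzero, $F(y)<x\le y<F(x)$, and therefore $x<y$. The limit is subordinate.

It follows that the number of subordinate cycles is finite and constant on $(c_n,c_\infty]$.

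Suppose instead that the limiting parameter is $c_n$. There $(F^2)'(b)=1$ and $(F^2)''(b)=0$, so the same convexity gives $F^2(z)>z$ on $(0,b)$. As $F^2(x)\le x$, we conclude that $x=y=b$ and that the momenta vanish.

For $c$ close to $c_n$, a subordinate cycle must therefore be the cycle (2.5). Conversely, that cycle is subordinate when it is numbered so that $x<b$. Hence there is exactly one subordinate cycle $\Gamma_n$ for every $c\in(c_n,c_\infty]$. Its least period is $2^n$, because $x_0\ne x_M$. This proves parts 1 and 2 of the theorem.

For part 3 we use Moser's theorem [19]. An elliptic fixed point of an analytic area-preserving map with $t\ne0,-1$ and $\tau_1\ne0$ is encircled by invariant curves in every neighborhood. The branch $\Gamma_n$ extends analytically slightly past $c_\infty$. Along it, $t$ and $(1+t)\tau_1$ are analytic, since

$$1-e^{3i\vartheta}=e^{i\vartheta}(1-e^{i\vartheta})(1+t).$$

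By Sec. II C, neither $t$, $1+t$ nor $\tau_1$ vanishes for $c$ just above $c_n$. So the hypotheses of Moser's theorem fail at only finitely many points of $(c_n,c_\infty]$.

For part 4, take $c=c_\infty$. The intervals $X_j([-\lambda,1])$, $1\le j\le M$, are the intervals of generation $n-1$ of the Feigenbaum attractor. Their maximal length tends to zero [18]. They contain all the positions of $\Gamma_n$, each contains two of them, and every $|p_j|$ is bounded by the length of one of them. Thus $\Gamma_n$ converges to the attractor on the axis, and the proof is complete.

## IV. Summary and conclusion

We have shown that each period doubling of the logistic map emits an elliptic cycle into the weak noise phase plane, and that none of these cycles loses ellipticity during the cascade. Counting the noisy fixed point, there are at least $n+1$ coexisting elliptic cycles for $r_n<r\le r_{n+1}$. At $r_\infty$ there is one of every period $2^n$. On the axis, by contrast, each cycle loses its attracting character at the next doubling.

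The proof rests on two facts. The stability of a noisy cycle is governed by a Hill equation in which time is measured by the action. The noise along the cycle moves it monotonically across deterministic orbits, so that its Hill coefficients are controlled by bounds on the 1D map that do not depend on the period.

Some questions remain open. We have not shown that $r_\infty$ avoids the finite exceptional sets in part 3, so at that single value we have proved linear stability only. Only for $n=1$ have we located the loss of ellipticity beyond $r_\infty$. It would also be interesting to know whether the traces of the $\Gamma_n$ tend to a universal limit, and whether the island areas scale with the noise constant of Ref. [5].
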